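\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Meromorphic Jacobi forms of arbitrary genus]{Meromorphic Jacobi forms with arbitrary poles and Kac-Wakimoto characters of arbitrary genus}
\author{Claude}
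\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F37, 11F46, 11F50, 17B67, 32A27}

\begin{abstract}
We construct modular completions for the Fourier coefficients of every meromorphic Jacobi form of positive definite index. The genus, the number of elliptic variables, and the polar divisor are arbitrary. The correction term is an explicit residue integral, and the original coefficients are recovered from the completion at the cusp. This answers Kac's question on the modularity of $s\ell(m|n)^\wedge$ characters for their analogues in every genus. We also prove a converse to the classical theory: the completions attached to a form with poles and to its holomorphic multiples are free of singularities exactly when the genus is one and the poles lie on torsion hyperplanes.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

A mock modular form is a holomorphic function which becomes modular after an explicit non-holomorphic term is added to it. Since Zwegers' work \cite{Zw} on Ramanujan's mock theta functions, such forms have been found in combinatorics, geometry, physics, and representation theory. A basic example comes from affine Lie superalgebras. Kac and Wakimoto \cite{KW} showed that certain specialized level one characters of $s\ell(m|n)^\wedge$ are, up to a power of $\prod_{k\ge1}(1-q^k)$, the Fourier coefficients in $z$ of
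\begin{equation}\label{KW1}
\frac{\theta(z;\tau)^m}{\theta\left(z+\frac12;\tau\right)^n},\qquad \theta(z;\tau):=\sum_{k\in\Z}q^{\frac{k^2}2}e(kz),
\end{equation}
where $e(t):=e^{2\pi it}$ and $q:=e(\tau)$. Kac asked about their modularity. Bringmann and Ono \cite{BO} settled the case $n=1$. For even $m>n$, Bringmann and Folsom \cite{BF} proved that the characters are essentially holomorphic parts of almost harmonic Maass forms.

As is stressed in \cite{BF}, the problem behind Kac's question is to find a theory of meromorphic Jacobi forms. The coefficients of a holomorphic Jacobi form are modular, in genus one by Eichler and Zagier \cite{EZ} and in any genus by Ziegler \cite{Zi}. For meromorphic forms of genus one in one elliptic variable, completions were found by Zwegers \cite{Zw}, Dabholkar, Murthy, and Zagier \cite{DMZ}, Bringmann and Folsom \cite{BF}, and Olivetto \cite{Ol}. For several variables and poles along hyperplanes, there are results of Gupta, Murthy, and Nazaroglu \cite{GMN} and of Chattopadhyaya and Manschot \cite{CM}, which use the generalized error functions of \cite{ABMP}. All of these works rely on Appell-Lerch sums, and so they need the poles to be linear in $z$. Most divisors in several variables are not linear, and on a generic abelian variety of dimension at least two no divisor is. In higher genus, only special constructions of mock modular objects are available (for example \cite{Ro,WR}), and Kudla \cite{Ku} has asked what a Siegel mock modular form should be.

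Here we treat all meromorphic Jacobi forms of positive definite index. Let $g,N\geq1$ and $d:=gN$. We write $\tau=u+iv$ for a point of the Siegel upper half space $\HH_g$. We let $z\in\C^{g\times N}$ and $y:=\im z$, and we put $a\cdot b:=\tr(a^Tb)$. Let $S$ be a positive definite integral symmetric $N\times N$ matrix. Let $\varphi(z;\tau)$ be a meromorphic Jacobi form of weight $\kappa$ and index $S/2$ on $\Gamma\subseteq\operatorname{Sp}_{2g}(\Z)$, by which we mean a quotient of holomorphic Jacobi forms (Definition \ref{jacdef}). For $\ell\in\Z^{g\times N}$, set
\[
E_\ell:=e\left(\tfrac12\ell S^{-1}\cdot\tau\ell+\ell\cdot z\right),\qquad
\vartheta_{S,\ell}:=\sum_{\lambda\in\Z^{g\times N}}E_{\ell+\lambda S},\qquad
\omega_\ell:=\varphi E_\ell^{-1}\,dz_1\wedge\dots\wedge dz_d .
\]
We regard $\omega_\ell$ as a form on $\mathbb T:=(\C/\Z)^{g\times N}$. If $\varphi$ has no pole on the real torus $\im z=y_0$, then its normalized Fourier coefficients there are
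\[
h_\ell^{(y_0)}(\tau):=\int_{\im z=y_0}\omega_\ell .
\]
They are holomorphic in $\tau$, they jump as $y_0$ crosses the poles, and in general they are not modular.

To describe the correction term, define
\[
x_\ell:=\sqrt2\,v^{-\frac12}\left(y+v\ell S^{-1}\right)S^{\frac12}\in\R^{g\times N}=\R^d .
\]
For $x^0\in\R^d$, define a $(d-1)$-form on $\R^d\setminus\{x^0\}$ by
\begin{equation}\label{beta}
\beta_{x^0}:=\left(\int_1^\infty e^{-\pi|x^0+s(x-x^0)|^2}s^{d-1}ds\right)\sum_{j=1}^d(-1)^{j-1}\left(x_j-x_j^0\right)\bigwedge_{i\neq j}dx_i .
\end{equation}
Finally, let $A_\tau:=\mathbb T/\tau\Z^{g\times N}$, with Lebesgue measure $d\mathrm{vol}$, and put
\begin{equation}\label{hhat}
\widehat h_\ell(\tau):=\frac{2^{\frac d2}\det(S)^{\frac g2}}{\det(v)^{\frac N2}}\ \PV\!\int_{A_\tau}\varphi\,\overline{\vartheta_{S,\ell}}\;e^{-2\pi yS\cdot v^{-1}y}\,d\mathrm{vol}.
\end{equation}
Principal values and residues along arbitrary divisors are recalled in \S\ref{auto}.

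\begin{theorem}\label{main}
With the notation above, the following are true.
\begin{enumerate}
\item The functions $\widehat h_\ell$ are real-analytic outside a $\Gamma$-invariant proper analytic subset $\Delta\subset\HH_g$, and they extend canonically to distributions on $\HH_g$. The vector $(\widehat h_\ell)_{\ell\bmod\Z^{g\times N}S}$ transforms like a Siegel modular form of weight $\kappa-\frac N2$ on $\Gamma$, with a unitary multiplier.
\item Suppose that $\tau\notin\Delta$ and that $\varphi$ has no pole on $\im z=y_0$. Let $x^0$ be the value of $x_\ell$ at $y_0$. Then
\begin{equation}\label{completion}
\widehat h_\ell(\tau)=h_\ell^{(y_0)}(\tau)+(-1)^{\frac{d(d+1)}2}\,2\pi i\,\Res\left(x_\ell^*\beta_{x^0}\wedge\omega_\ell\right).
\end{equation}
\item The residue in \eqref{completion} and the derivative $\overline\partial\,\widehat h_\ell$ depend only on the principal part of $\varphi$. The latter is given by \eqref{shadow}.
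\end{enumerate}
\end{theorem}

\begin{remark}
For $d=1$, the form \eqref{beta} is an error function, and we recover the completions of \cite{BF,DMZ,Ol,Zw} (see \S\ref{examples}). For nonlinear poles we do not claim that $\widehat h_\ell$ is harmonic or of finite depth.
\end{remark}

We return to Kac's question. Let $\theta(z;\tau):=\sum_{k\in\Z^g}e(\frac12k\cdot\tau k+k\cdot z)$ be Riemann's theta function, and let $\one:=(1,\dots,1)^T$. For large $v$, the \emph{Kac-Wakimoto series of genus $g$} are defined by
\[
\Phi(z;\tau):=\frac{\theta(z;\tau)^m}{\theta\left(z+\frac12\one;\tau\right)^n}=\sum_{\ell\in\Z^g}Z_\ell(\tau)e(\ell\cdot z)\qquad(z\in\R^g).
\]
They are Fourier series with integer coefficients, and for $g=1$ they are the coefficients of \eqref{KW1}. For $n=0$, the series $Z_0$ is the Siegel theta series of the root lattice $A_{m-1}$. Thus the $Z_\ell$ are related to the Kac-Wakimoto characters as Siegel theta series are related to the level one characters of $s\ell(m)^\wedge$. Let $\mathcal N_0\subset\HH_g$ be the Andreotti-Mayer locus, where the theta divisor is singular. It is empty for $g=1$.

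\begin{theorem}\label{KWthm}
Let $m>n\ge1$ and $g\ge1$.
\begin{enumerate}
\item Adding the residue term \eqref{completion} for $\Phi$ to $e\big(-\frac{\ell\cdot\tau\ell}{2(m-n)}\big)Z_\ell(\tau)$ gives a function $\widehat Z_\ell$ which extends real-analytically to $\HH_g\setminus\mathcal N_0$. Up to sign it depends only on $\ell$ modulo $m-n$. These functions transform like a vector-valued Siegel modular form of weight $\frac{m-n-1}2$ on a congruence subgroup.
\item If $g\ge2$, then no $Z_\ell$ extends holomorphically to $\HH_g$. If also $n=1$, then no $Z_\ell$ extends meromorphically.
\end{enumerate}
\end{theorem}

Our next result concerns asymptotic behavior. It shows that the Fourier coefficients of $\varphi$ are the holomorphic parts of the $\widehat h_\ell$ in an intrinsic sense. Near the cusp, the space of pairs $(v,y)$ is divided into conical chambers, and in each of them $h_\ell^{(y)}$ is a Fourier series $\sum_Tc(T,\ell)e(\tr T\tau)$. Let $c_v(T,\ell)$ be the coefficient in the chamber containing $(v,-v\ell S^{-1})$. If this point lies on a wall, we average over the adjacent chambers according to their solid angles (see \eqref{cv}). For $d=1$, this is the choice made in \cite{BF,DMZ}. Write
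\[
\widehat h_\ell(\tau)=\sum_T\widehat c\,(T,\ell;v)\,e(\tr T\tau).
\]

\begin{theorem}\label{asym}
Suppose that $v>0$ and that the entries $v_{jk}$, $j\le k$, are linearly independent over $\Q$. Then, for all $T$ and $\ell$, we have as distributions in $v'$ that
\[
\lim_{t\to\infty}\widehat c\,(T,\ell;tv+v')=c_v(T,\ell).
\]
\end{theorem}

For instance, the coefficients of $\widehat Z_0$ tend to those of $Z_0$.

The classical completions have no singularities on the upper half plane. Our last theorem determines exactly when this happens. A \emph{torsion hyperplane} in genus one is a set $\alpha\cdot z=r\tau+r'$ with $0\neq\alpha\in\Z^N$ and $r,r'\in\Q$.

\begin{theorem}\label{rigid}
Suppose that $\varphi$ has poles, and that no component of its polar divisor lies over a proper analytic subset of $\HH_g$. Then the following are equivalent.
\begin{enumerate}
\item For every holomorphic Jacobi form $\psi$ on a congruence subgroup, the functions \eqref{hhat} attached to $\varphi\psi$ extend real-analytically to $\HH_g$.
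\item We have $g=1$, and the polar divisor of $\varphi$ is a union of torsion hyperplanes.
\end{enumerate}
\end{theorem}

\begin{remark}
The factor $\psi$ is needed to rule out cancellation. For example, if $N=S=1$ and $\varphi$ is odd in $z$, then $\widehat h_0=0$.
\end{remark}

Several ingredients have precedents. Integrals against Gaussian kernels over powers of an elliptic curve occur for non-compact elliptic genera \cite{GMN}. Li and Zhou \cite{LZ} use regularized integrals to complete the constant terms of elliptic functions with poles on diagonals. The form \eqref{beta} is a transgression of the Gaussian Thom form, in the spirit of \cite{FK,MQ}. Proposition \ref{torsion}, the geometric part of Theorem \ref{rigid}, extends Shioda's theorem \cite{Sh} that sections of elliptic modular surfaces are torsion. A different criterion for torsion poles is due to van Ittersum \cite{vI}.

In \S\ref{auto} we collect facts about Jacobi forms and principal values. We prove Theorem \ref{main} in \S\ref{props}. In \S\ref{examples} we give examples and prove Theorem \ref{KWthm}. Theorems \ref{asym} and \ref{rigid} are proved in \S\ref{asymsec} and \S\ref{rigidsec}.

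\section{Automorphic Forms and Principal Values}\label{auto}

\subsection{Jacobi forms}
Let $\Gamma\subseteq\operatorname{Sp}_{2g}(\Z)$ be a congruence subgroup. If $S$ has an odd diagonal entry, we assume that $\Gamma\subseteq\Gamma(2)$. The transformation laws of weight $\kappa\in\frac12\Z$ and index $S/2$ are
\begin{align}
\varphi(z+\tau\lambda+\mu;\tau)&=e\left(-\tfrac12\lambda S\cdot\tau\lambda-\lambda S\cdot z\right)\varphi(z;\tau),\label{ell}\\
\varphi\left((C\tau+D)^{-T}z;\gamma\tau\right)&=\chi(\gamma)\det(C\tau+D)^\kappa\,e\left(\tfrac12zS\cdot(C\tau+D)^{-1}Cz\right)\varphi(z;\tau).\label{mod}
\end{align}
Here $\lambda,\mu\in\Z^{g\times N}$, $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma$, and $\chi$ is a multiplier of finite order.

\begin{definition}\label{jacdef}
A holomorphic Jacobi form is a holomorphic solution of \eqref{ell} and \eqref{mod} whose Fourier expansion at every cusp involves only terms $e(\tr T\tau+r\cdot z)$ with $2T\ge rS^{-1}r^T$. A meromorphic Jacobi form is a solution $\varphi=F/G$, where $F$ and $G$ are holomorphic Jacobi forms. For $F$ and $G$ we also allow a character of finite order in \eqref{ell}.
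\end{definition}

For torsion-free $\Gamma$, the tori $A_\tau$ form an algebraic family over $\Gamma\backslash\HH_g$, and the zero sets of $F$ and $G$ are algebraic divisors in it. The vector $\vartheta:=(\vartheta_{S,\ell})_{\ell\bmod\Z^{g\times N}S}$ satisfies \eqref{ell}. It satisfies \eqref{mod} with weight $N/2$ and with a unitary matrix $\mathcal U(\gamma)$ in place of $\chi(\gamma)$ (see \cite{Ig,Zi}). The function
\[
W(z;\tau):=e^{-2\pi yS\cdot v^{-1}y}
\]
is the invariant metric: in the product $\varphi\,\overline{\vartheta}\,W$, the factors $e(\cdots)$ from \eqref{ell} and \eqref{mod} cancel. Directly from the definitions, we have
\begin{equation}\label{ids}
|E_\ell|^2W=e^{-\pi|x_\ell|^2},\qquad
\left(\varphi E_\ell^{-1}\right)(z+\tau\lambda)=\left(\varphi E_{\ell+\lambda S}^{-1}\right)(z),\qquad
x_\ell(y+v\lambda)=x_{\ell+\lambda S}(y).
\end{equation}

\subsection{Principal values and residues}
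Let $f$ be meromorphic on a complex manifold. Locally, choose a holomorphic $G\not\equiv0$ such that $Gf$ is holomorphic. For a test density $\Psi$, set
\[
[f](\Psi)=\PV\!\int f\Psi:=\lim_{\varepsilon\to0}\int_{|G|>\varepsilon}f\Psi .
\]

\begin{lemma}[Herrera-Lieberman \cite{HL}]\label{HL}
The limit exists and defines a distribution $[f]$ which is independent of $G$. The map $f\mapsto[f]$ commutes with holomorphic differential operators. The principal value is unchanged by pullback under a proper modification. If the denominator of $f$ is a monomial in the coordinates $w_j$, then it may be computed by integrating first over the arguments of the $w_j$.
\end{lemma}

The same notation applies to sections of line bundles. Let $\omega$ be a meromorphic $d$-form on a manifold of dimension $d$, and let $\beta$ be a smooth $(d-1)$-form with compact support. Define
\begin{equation}\label{resdef}
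\Res(\beta\wedge\omega):=-\frac1{2\pi i}\PV\!\int d\beta\wedge\omega .
\end{equation}
By Stokes' theorem this is locally the limit of $\frac1{2\pi i}\int_{|G|=\varepsilon}\beta\wedge\omega$. It depends only on $\beta$ near the poles, and only on $\omega$ modulo holomorphic forms. If $\omega=\frac{dG}G\wedge\omega'$ has a simple pole along a smooth divisor, then it equals $\int_{G=0}\omega'\wedge\beta$. For $d=1$, we have $\Res(\beta z^{-j}dz)=\partial_z^{j-1}\beta(0)/(j-1)!$.

\begin{lemma}\label{analytic}
Let $\pi:\mathcal X\to B$ be a proper holomorphic submersion. Let $f$ be a meromorphic section of a line bundle on $\mathcal X$, and let $\Psi$ be a real-analytic density along the fibers with values in the dual bundle. Suppose that every point has coordinates $(w,\tau)$, with $\pi(w,\tau)=\tau$, in which $f$ is a holomorphic function divided by a holomorphic function $P(w)$. Then $\tau\mapsto\PV\int_{\mathcal X_\tau}f\Psi$ is real-analytic, and it represents the distribution $\pi_*([f]\Psi)$.
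\end{lemma}

\begin{proof}
Locally, $[f]\Psi$ is a real-analytic function times $[1/P]\otimes1$. The second claim follows using a partition of unity. Moreover, every covector in the analytic wave front set of $[f]\Psi$ has vanishing components along $d\tau$ and $d\overline\tau$ in these coordinates. Hence none of them is pulled back from $B$. The direct image therefore has empty analytic wave front set \cite[\S8.5]{Ho}.
\end{proof}

\section{Automorphic properties of the Fourier coefficients}\label{props}

This section contains the proof of Theorem \ref{main}.

\subsection{Regularity and transformation laws}
Pass to a torsion-free normal congruence subgroup $\Gamma'\subseteq\Gamma$. Resolve the divisor $G=0$ in the family $(A_\tau)$ over $\Gamma'\backslash\HH_g$ by a modification which is an isomorphism outside this divisor. By generic smoothness, there is a dense Zariski open subset of the base over which the resolved family is smooth and the preimage of $G=0$ has relative normal crossings. Let $\Delta\subset\HH_g$ be the union of the finitely many $\Gamma$-translates of the preimage of its complement.

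For $\tau\notin\Delta$, the resolved fiber is a modification of $A_\tau$. Lemmas \ref{HL} and \ref{analytic}, with $P$ a monomial, show that $\widehat h_\ell$ is real-analytic off $\Delta$. They also show that it agrees there with the distribution obtained by reading \eqref{hhat} as a direct image of $[\varphi]\,\overline{\vartheta_{S,\ell}}\,W$. This direct image is defined on all of $\HH_g$, and it is our canonical extension.

Next, $\gamma\in\Gamma$ induces a biholomorphic map $A_\tau\to A_{\gamma\tau}$. It preserves principal values and the probability measure $\det(v)^{-N}d\mathrm{vol}$. Put $j:=\det(C\tau+D)$. Then $\varphi\,\overline\vartheta\,W$ is multiplied by $\chi(\gamma)j^\kappa\,\overline{j^{N/2}\,\mathcal U(\gamma)}$, and $\det(v)^{N/2}$ is multiplied by $|j|^{-N}$. Therefore
\[
\widehat h(\gamma\tau)=\chi(\gamma)\det(C\tau+D)^{\kappa-\frac N2}\;\overline{\mathcal U(\gamma)}\;\widehat h(\tau),
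\]
both off $\Delta$ and as distributions. This proves part (1).

\subsection{Mock theta decompositions}
Let $\nu:=e^{-\pi|x|^2}dx_1\wedge\dots\wedge dx_d$, and let $\varepsilon_d:=(-1)^{d(d+1)/2}$. Then
\[
dy_1\wedge\dots\wedge dy_d\wedge dz_1\wedge\dots\wedge dz_d=\varepsilon_d\,d\mathrm{vol}.
\]
Choose $\chi_1\in C_c^\infty(\R^{g\times N})$ with $\sum_\lambda\chi_1(a-\lambda)=1$. Integrals and residues on $\mathbb T$ are understood as sums over the partition of unity $\chi_1(v^{-1}y-\lambda)$.

\begin{lemma}\label{unfold}
We have
\[
\widehat h_\ell=\varepsilon_d\,\PV\!\int_{\mathbb T}x_\ell^*\nu\wedge\omega_\ell .
\]
\end{lemma}

\begin{proof}
Translate the term indexed by $\lambda$ by $\tau\lambda$. By \eqref{ids}, it becomes the pairing of $[\varphi]$ with $\chi_1(v^{-1}y)E_{\ell+\lambda S}^{-1}\,x_{\ell+\lambda S}^*\nu\wedge dz$, which has fixed compact support. Also by \eqref{ids},
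\begin{equation}\label{growth}
|E_{\ell+\lambda S}|^{-1}=W^{\frac12}e^{\frac\pi2|x_{\ell+\lambda S}|^2}.
\end{equation}
Hence every derivative of this test form is $O(e^{-c|\lambda|^2})$ for some $c>0$, locally uniformly in $\tau$. Since $[\varphi]$ has finite order on compact sets, the sum converges.

The Jacobian of $y\mapsto x_\ell$ is the constant in front of \eqref{hhat}, and $E_\ell^{-1}e^{-\pi|x_\ell|^2}=\overline{E_\ell}\,W$. Summing over $\lambda$ therefore gives this constant times the integral over $\mathbb T$ of $\chi_1(v^{-1}y)\,\varphi\,\overline{\vartheta_{S,\ell}}\,W$. That is \eqref{hhat}.
\end{proof}

In other words, $\widehat h_\ell$ is a Gaussian average of the Fourier coefficients over all heights $y$, including those at which the torus meets the poles.

\begin{proof}[Proof of Theorem \ref{main} (2)]
Write $x=x^0+r\xi$ with $|\xi|=1$, and let $d\xi$ be the volume form of the unit sphere. Then
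\[
\beta:=\beta_{x^0}=\left(\int_r^\infty e^{-\pi|x^0+s\xi|^2}s^{d-1}ds\right)d\xi .
\]
Thus $d\beta=-\nu$ away from $x^0$. The integral of $\beta$ over a small sphere about $x^0$ tends to $\int\nu=1$. As currents, we obtain
\[
d\beta=\delta_{x^0}-\nu .
\]
For $|x|\ge|x^0|$ and $s\ge1$, we have
\[
\left|x^0+s(x-x^0)\right|^2\ge|x|^2+(s-1)^2\left|x-x^0\right|^2.
\]
So at infinity, $\beta$ and its derivatives are bounded by polynomials times $e^{-\pi|x|^2}$. By \eqref{growth}, the sum defining the residue in \eqref{completion} converges as in Lemma \ref{unfold}. In addition, \eqref{resdef} remains valid for forms with this decay.

Split $\beta=\beta_1+\beta_2$, where $\beta_2$ is smooth and $\beta_1$ is supported so close to $x^0$ that $\omega_\ell$ is holomorphic near the support of $x_\ell^*\beta_1$. Since $\omega_\ell$ is closed there, the current $d(x_\ell^*\beta_1)$ vanishes on it. Using Lemma \ref{unfold}, we find that
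\[
2\pi i\Res\left(x_\ell^*\beta\wedge\omega_\ell\right)=-\PV\!\int_{\mathbb T}x_\ell^*\left(\delta_{x^0}-\nu\right)\wedge\omega_\ell=\varepsilon_d\left(\widehat h_\ell-h_\ell^{(y_0)}\right).\qedhere
\]
\end{proof}

If $\varphi$ is holomorphic in $z$, then \eqref{completion} shows that the $\widehat h_\ell$ are its usual theta coefficients. In general we obtain a decomposition
\[
\varphi=\widehat\varphi^F+\widehat\varphi^P,\qquad\widehat\varphi^F:=\sum_{\ell\bmod\Z^{g\times N}S}\widehat h_\ell\,\vartheta_{S,\ell}.
\]
Both summands satisfy \eqref{ell} and \eqref{mod}, and $\widehat\varphi^P$ depends only on the principal part of $\varphi$.

\subsection{The shadow}
Let $\pi:\mathbb T\times\HH_g\to\HH_g$ be the projection, and put $d\tau:=\bigwedge_{j\le k}d\tau_{jk}$. We now view $x_\ell$ as a map on $\mathbb T\times\HH_g$. The proof of Lemma \ref{unfold} gives
\[
\widehat h_\ell\,d\tau=\varepsilon_d\,\pi_*\left(x_\ell^*\nu\wedge[\omega_\ell\wedge d\tau]\right).
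\]
The form $x_\ell^*\nu$ is closed, and $\omega_\ell\wedge d\tau$ has maximal holomorphic degree. By the decay in Lemma \ref{unfold}, the exterior derivative commutes with $\pi_*$. Hence
\begin{equation}\label{shadow}
\overline\partial\,\widehat h_\ell\wedge d\tau=(-1)^d\varepsilon_d\;\pi_*\left(x_\ell^*\nu\wedge\overline\partial\,[\omega_\ell\wedge d\tau]\right).
\end{equation}
The current $\overline\partial[\omega_\ell\wedge d\tau]$ is supported on the polar divisor and depends only on the principal part of $\varphi$. This finishes the proof of Theorem \ref{main}. \qed

\section{Examples}\label{examples}

\noindent{\bf Example 1: $g=N=1$.}
Let $S=2M$, and suppose that the poles of $\varphi$ lie in $\Z\tau+\Z$. Write $\varphi=\sum_{j\ge1}\widetilde D_j(\tau)(2\pi iz)^{-j}+O(1)$. With $E(x):=2\int_0^xe^{-\pi t^2}dt$, we have
\[
\beta_{x^0}=\tfrac12\left(\sgn(x-x^0)-E(x)\right).
\]
Take $y_0=-(\ell+\frac12)v/(2M)$, and move each pole to the origin using \eqref{ids}. Then \eqref{completion} becomes
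\[
\widehat h_\ell=h_\ell^{(y_0)}-\frac12\sum_{j\ge1}\frac{\widetilde D_j(\tau)}{(j-1)!}\left(\frac{\partial_z}{2\pi i}\right)^{j-1}R_{M,\ell}(z;\tau)\Big|_{z=0},
\]
where
\[
R_{M,\ell}(z;\tau):=\sum_{r\equiv\ell\,(2M)}\left\{\sgn\left(r+\tfrac12\right)-E\left(\left(r+\tfrac{2My}v\right)\sqrt{\tfrac vM}\right)\right\}q^{-\frac{r^2}{4M}}e(-rz)
\]
is Zwegers' function. Up to the convention for the contour, this is the completion which is expressed through raising operators in \cite{BF}.

\medskip
\noindent{\bf Example 2: the Kac-Wakimoto series.}

\begin{proof}[Proof of Theorem \ref{KWthm}]
(1) Let $N=1$ and $S=m-n$. The function $\Phi$ satisfies \eqref{ell} up to the sign $(-1)^{n\lambda\cdot\one}$. Put $c:=\frac n{2(m-n)}\one$. Then $\varphi(z):=\Phi(z+c)$ satisfies \eqref{ell} exactly. By the transformation law for theta functions with rational characteristics \cite{Ig}, it is a meromorphic Jacobi form of weight $\frac{m-n}2$ on a congruence subgroup. Since $c$ is real,
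\[
h_\ell^{(0)}=e(\ell\cdot c)\,e\left(-\tfrac{\ell\cdot\tau\ell}{2(m-n)}\right)Z_\ell .
\]
We set $\widehat Z_\ell:=e(-\ell\cdot c)\widehat h_\ell$ and apply Theorem \ref{main}. Over $\HH_g\setminus\mathcal N_0$, the theta function in the denominator may be taken as a fiber coordinate $w_1$ near each of its zeros. So Lemma \ref{analytic} applies there with $P=w_1^n$.

(2) The integral $Z_\ell=\int_{[0,1]^g}\Phi\,e(-\ell\cdot z)\,dz$ continues $Z_\ell$ along any path on which $\theta$ has no real zero. First let $g=2$, and consider
\[
\tau_t:=\begin{pmatrix}it&\frac12\\[2pt]\frac12&it\end{pmatrix}.
\]
Let $A(x)$ and $B(x)$ be the parts of $\sum_ke^{-\pi tk^2}e(kx)$ with $k$ even and odd. For real $x$ we have $A(x)>0$ and
\[
b(x):=\frac{B(x)}{A(x)}=\sqrt{\mathsf k}\,\operatorname{cd}(4\mathsf Kx).
\]
Here $\operatorname{cd}$ is Jacobi's elliptic function with nome $e^{-4\pi t}$, modulus $\mathsf k$, and quarter period $\mathsf K$. The off-diagonal entry of $\tau_t$ contributes $(-1)^{k_1k_2}$ to the theta series, so
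\[
\theta(z;\tau_t)=A(z_1)A(z_2)\Big(2-\big(1-b(z_1)\big)\big(1-b(z_2)\big)\Big).
\]
On $\R/\Z$ we have $|b|\le\sqrt{\mathsf k}<1$. The value $-\sqrt{\mathsf k}$ is taken only at $\frac12$, where it is a nondegenerate minimum. As $t$ decreases from $\infty$ to $0$, the modulus increases from $0$ to $1$ with nonzero derivative.

Define $t_0$ by $\sqrt{\mathsf k}=\sqrt2-1$. Then $\theta(z+\frac12\one;\tau_t)$ is positive on the real torus for $t>t_0$. For $t=t_0$ it vanishes only at $z=0$, and near this point it is $\asymp t-t_0+|z|^2$. The numerator of $\Phi$ is positive there. As $t\to t_0^+$, we conclude that
\[
Z_\ell(\tau_t)\asymp\int_{|z|<1}\frac{dz_1dz_2}{(t-t_0+|z|^2)^n}\asymp
\begin{cases}\log\frac1{t-t_0}&\text{if }n=1,\\(t-t_0)^{1-n}&\text{if }n\ge2.\end{cases}
\]
This proves the claim for $g=2$. For $g>2$, use the block diagonal matrix $\tau_t\oplus isI_{g-2}$ with $s$ large. Then $Z_\ell$ is the product of a genus two series and $g-2$ genus one series evaluated at $is$. The latter are positive by the triple product identity.
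\end{proof}

For $g=2$, $n=1$, and $\ell=0$, we have $\beta_0=\frac1{2\pi}e^{-\pi|x|^2}d\arg x$, and so
\[
\widehat Z_0=Z_0-i\int_{\theta(z+\frac12\one)=0}\theta(z)^m\,e^{-2\pi(m-1)y\cdot v^{-1}y}\,\frac{dz_2}{\partial_{z_1}\theta\left(z+\frac12\one\right)}\wedge d\arg\left(v^{-\frac12}y\right).
\]
The sum over poles in Example 1 has become an integral over a $\Z^2$-cover of a curve of genus two.

\section{The asymptotic behavior of the completions}\label{asymsec}

We begin by making the chambers precise. For an exponent $\mathbf m=(T,r)$ and a point $p=(v,y)$ with $v>0$, put $\langle\mathbf m,p\rangle:=\tr(Tv)+r\cdot y$. By Definition \ref{jacdef}, only finitely many exponents of $F$ or $G$ have $\langle\mathbf m,p\rangle$ below a given bound, locally uniformly in $p$. We call $p$ \emph{regular} if the minimum over the exponents of $G$ is attained only once. For large $t$, the corresponding term dominates $G$ on $\im(\tau,z)=tp$. There we have an expansion
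\[
\varphi=\sum_{T,\ell}c_p(T,\ell)\,e(\tr T\tau)\,E_\ell .
\]
Fix $T$, $\ell$, and $v$ as in Theorem \ref{asym}, and let $y_*:=-v\ell S^{-1}$. We have $\tr(T'v)\ne0$ for rational symmetric $T'\neq0$. Hence the $y$ near $y_*$ for which $(v,y)$ is not regular lie on finitely many hyperplanes. We may therefore define the finite average
\begin{equation}\label{cv}
c_v(T,\ell):=\int_{\R^d}\lim_{\varepsilon\to0^+}c_{(v,\;y_*+\varepsilon v^{1/2}xS^{-1/2})}(T,\ell)\;e^{-\pi|x|^2}dx .
\end{equation}

Choose $M$ so that $F$, $G$, $e(\tr T\tau)$, and all $E_r$ have period $M$ in the entries of $\tau$ and $z$. We take real parts modulo $M$. Put $f:=\varphi\,e(-\tr T\tau)E_\ell^{-1}$. Let $U$ be the distribution in $p$ obtained by averaging $[f]$ over the real parts.

By a \emph{chart} we mean a cone $\sigma$ spanned by a basis of rational vectors $p_j=(v_j,y_j)$ with all $v_j>0$. Every compact subset of $\{v\}\times\R^d$ lies in the interior of a chart. To see this, choose a basis of rational matrices $v_i>0$ whose cone contains $v$ in its interior. Take the vectors $(v_i,0)$ for $i\ge2$, together with the vectors $(v_1,y)$, where $y$ runs through the vertices of a large rational simplex about $0$.

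The following lemma controls $U$ where the torus meets the poles. We prove it at the end of the section.

\begin{lemma}\label{chart}
For each chart $\sigma$ there are constants $C,k$ and finitely many rational linear hyperplanes with the following properties. The function $p\mapsto c_p(T,\ell)$ is defined and constant on each region into which the hyperplanes cut the interior of $\sigma$. Moreover, let $Q\subset\sigma$ be a unit cube at distance at least $C$ from $\partial\sigma$.
\begin{enumerate}
\item If $Q$ has distance at least $C$ from the hyperplanes, then $U=c_p(T,\ell)$ on $Q$.
\item If $\Xi$ is supported in $Q$, then $|U(\Xi)|\le C\|\Xi\|_{C^k}$.
\item If $\Psi(z;\tau)$ is supported over $Q$ and $p\in Q$, then $|[\varphi](\Psi)|\le Ce^{C|p|}\|\Psi\|_{C^k}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{asym}]
Write $\widetilde v$ for the variable $\im\tau$, and put $a:=\widetilde v^{-1}y$. Let $\nu_{\widetilde v}(y)\,dy$ be the Gaussian probability measure $x_\ell^*\nu$. Let $\chi_0$ be a test function. By the distributional form of Lemma \ref{unfold}, the pairing of $\widehat c\,(T,\ell;tv+\cdot)$ with $\chi_0$ equals
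\begin{equation}\label{sumlambda}
\sum_\lambda U\Big(\chi_0(\widetilde v-tv)\,\chi_1(a-\lambda)\,\nu_{\widetilde v}(y)\Big).
\end{equation}

We first discard large $\lambda$. After translation by $\tau\lambda$, the term indexed by $\lambda$ is a constant times the value of $[\varphi]$ on
\[
\chi_0(\widetilde v-tv)\,\chi_1(a)\det(\widetilde v)^{-\frac N2}\,e(-\tr T\tau)\,\overline{E_{\ell+\lambda S}}\;W .
\]
For large $t$, this function is supported over $O(t^d)$ unit cubes. They lie deep inside one chart, which is independent of $\lambda$, and on them $|p|\ll t$. By \eqref{ids}, the $C^k$ norm of the function is $O(e^{C_1t-ct|\lambda|^2})$, where $C_1,c>0$ are independent of $\lambda$ and $t$. By Lemma \ref{chart} (3), the terms with $|\lambda|>R$ have total $o(1)$, once $R$ is fixed sufficiently large.

Enlarge $R$ so that $\chi_R(a):=\sum_{|\lambda|\le R}\chi_1(a-\lambda)$ equals $1$ near $-\ell S^{-1}$. The rest of \eqref{sumlambda} is $U(\Xi_t)$, where
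\[
\Xi_t:=\chi_0(\widetilde v-tv)\chi_R(a)\nu_{\widetilde v}(y).
\]
For large $t$, the support of $\Xi_t$ lies deep inside a second fixed chart. All derivatives of $\Xi_t$ up to order $k$ are
\[
\ll t^{-\frac d2}\exp\left(-c|y-ty_*|^2/t\right).
\]
By the hypothesis on $v$, each hyperplane of Lemma \ref{chart} which contains $(v,y_*)$ has an equation involving $y$. The others have distance $\gg t$ from $t(v,y_*)$. Hence the sum of the last bound over those unit cubes which meet the support and lie within bounded distance of a hyperplane is $O(t^{-1/2})$. A partition of unity and Lemma \ref{chart} (1) and (2) now give
\[
U(\Xi_t)=\int c_{(\widetilde v,y)}(T,\ell)\,\Xi_t\,d\widetilde v\,dy+O\left(t^{-\frac12}\right).
\]
Finally we change variables from $y$ to $x=x_\ell$. For fixed $x$ we have $\widetilde v=tv+O(1)$ and
\[
y=ty_*+\sqrt{t/2}\;v^{\frac12}xS^{-\frac12}+O(1).
\]
By dominated convergence, the integral tends to $c_v(T,\ell)\int\chi_0$.
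\end{proof}

\begin{proof}[Proof of Lemma \ref{chart}]
Scale the $p_j$ so that their entries lie in $M\Z$. Write $(\tau,z)=\sum\tau_jp_j$ and $q_j:=e(\tau_j)$. Then $F$ and $G$ are Laurent monomials times holomorphic functions on the polydisc $|q_j|<1$. In particular, $f$ and $\varphi$ are meromorphic at $q=0$. The distribution $[\varphi]$ has finite order there, and $p$ is linear in the $\log|q_j|$. This gives (3).

Monomial ideals are finitely generated. So $G$ is a finite sum $\sum_iq^{\mathbf m_i}G_i$ with distinct exponents, where the $G_i$ are holomorphic and $G_i(0)\ne0$. We take the hyperplanes $\langle\mathbf m_i-\mathbf m_j,p\rangle=0$. In each region, one term dominates at all points far enough from the boundary. These points form a convex set which contains a tail of every ray in the region. By Cauchy's theorem $U$ is constant on this set. This gives (1) and the assertion about $c_p$.

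For (2), note that $U(\Xi)$ is a constant times
\[
\PV\!\int f\,\Xi(p)\,\Omega\wedge\overline\Omega,\qquad\Omega:=\bigwedge_j\frac{dq_j}{q_j}.
\]
Choose a resolution $\rho$ of a neighborhood of $q=0$ on which the $q_j$, the denominator of $f$, and the Jacobian of $\rho$ are locally monomials times units. By a finite partition of unity, it suffices to work in one coordinate polydisc. There $\rho^*f$ is $w^{-\alpha}$ times a holomorphic function, and $|\rho^*\Omega|^2$ is a rotation invariant density times a smooth positive function. Also $p=p_0+p_1(w)$, where $p_0$ is linear in the $\log|w_i|$ and $p_1$ is smooth on the closed polydisc.

We integrate over the arguments first. For fixed radii, $p_0$ is constant. We must average $w^{-\alpha}H(w)$, where $H$ is a fixed smooth function times $\Xi(p_0+p_1(w))$. In each variable $w_i$, the Taylor polynomial of $H$ of degree less than $\alpha_i$ contributes zero. Hence the average is $O(\|\Xi\|_{C^{|\alpha|}})$, uniformly in the radii. It vanishes unless the whole torus maps into a neighborhood of $Q$ of bounded size. Since $\rho$ is a modification, the $|\rho^*\Omega|^2$-volume of the preimage of this neighborhood is a constant times its Lebesgue measure. This is bounded independently of $Q$, which proves (2).
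\end{proof}

\section{Completions without singularities}\label{rigidsec}

Here we prove Theorem \ref{rigid}. Recall that the \emph{conormal variety} of a divisor is the closure of the conormal bundle of its smooth part.

\subsection{A local criterion}
Let $t$ be one of the coordinates on a complex manifold, and let $f$ be meromorphic. The distribution $|t|^{2s}[f]$ is defined for large $\re s$. By resolution of singularities, it continues meromorphically in $s$.

\begin{proposition}\label{local}
Suppose that all poles of $s\mapsto|t|^{2s}[f]$ are simple and lie in $\Z$. Let $Z$ be a component of the polar divisor of $f$ which is not contained in $t=0$. Then at no point of $t=0$ does $dt$ lie in the conormal variety of $Z$.
\end{proposition}

\begin{proof}
We work with germs at a point of $t=0$. Let $\mathcal D$ be the ring of holomorphic differential operators. The module $\mathcal M:=\mathcal Df\cong\mathcal D[f]$ is regular holonomic. Let $V$ be its Kashiwara-Malgrange filtration along $t=0$, indexed so that $\partial_tt+\alpha$ is nilpotent on $\operatorname{gr}^V_\alpha$. The nearby cycles are the sum of the $\operatorname{gr}^V_\alpha\mathcal M$ over the standard representatives $\alpha$ of $\C/\Z$, among which the integer is $-1$. We use three known results.
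\begin{enumerate}
\item[(K)] Every $\mathcal D$-linear map $\mu$ from $\mathcal M$ to distributions has the form $Pf\mapsto P\overline Q[f]$ for some $Q\in\mathcal D$ (Kashiwara \cite{Ka}).
\item[(S)] Let $\mathfrak m\in V_\alpha\mathcal M$ have nonzero class in the nearby cycles. Then there are such a $\mu$ and a test density $\Psi$, independent of $t$ near $t=0$, for which $(|t|^{2s}\mu(\mathfrak m))(\Psi)$ has nonzero residue at $s=\alpha$. This is the nondegeneracy of Hermitian duality on nearby cycles (Sabbah \cite[Theorem 3.8 and \S4]{Sa}, extending work of Barlet).
\item[(M)] The support of the vanishing cycles along $t$ of a perverse sheaf is the set of points of $t=0$ at which $dt$ lies in its characteristic variety (Massey \cite[Proposition 2.6]{Ma}). By the Riemann-Hilbert correspondence, the same holds for regular holonomic modules.
\end{enumerate}

The hypothesis on $[f]$ is inherited by all $P\overline Q[f]$. This follows from the identity
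\[
|t|^{2s}\partial_tw=\partial_t\left(|t|^{2s}w\right)-s\,\overline t\,|t|^{2s-2}w
\]
and its conjugate. By (K) and (S), the pieces of the nearby cycles with $\alpha\ne-1$ vanish. For $\alpha=-1$ and $\Psi$ as in (S), we have
\[
\left(|t|^{2s}\mu\big((\partial_tt+\alpha)\mathfrak m\big)\right)(\Psi)=(\alpha-s)\left(|t|^{2s}\mu(\mathfrak m)\right)(\Psi)+\text{an entire function}.
\]
The right hand side has no pole at $\alpha$, so $\partial_tt-1$ is zero on $\operatorname{gr}_{-1}^V\mathcal M$. Thus the monodromy on the nearby cycles of $\mathcal M$ is trivial. By exactness, the same holds for every subquotient.

The image of $\mathcal M$ modulo holomorphic functions is supported exactly on the polar divisor. Hence each irreducible germ of $Z$ is the support of a simple subquotient $\mathcal L$. Since $\mathcal L$ has no nonzero submodule or quotient supported in $t=0$, its vanishing cycles are the image of the monodromy minus the identity on its nearby cycles. So they are zero. The characteristic variety of $\mathcal L$ contains the conormal variety of its support, and (M) finishes the proof.
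\end{proof}

\subsection{Divisors in powers of the universal elliptic curve}
Let $\Gamma\subset\operatorname{SL}_2(\Z)$ be a torsion-free congruence subgroup. Let $\mathcal E^N\to X:=\Gamma\backslash\HH_1$ be the $N$-th fiber power of the universal elliptic curve.

\begin{proposition}\label{torsion}
Let $Z\subset\mathcal E^N$ be an irreducible algebraic divisor which dominates $X$. Suppose that $d\tau$ lies nowhere in its conormal variety. Then $Z$ is the image of a torsion hyperplane.
\end{proposition}

\begin{proof}
Let $K\subset\Z^N$ be the largest saturated sublattice such that $Z$ is invariant under translation by $\mathcal E\otimes K$. Dividing by $\mathcal E\otimes K$ preserves the hypotheses, so we may assume that $K=0$. For each saturated $K'\ne0$, only finitely many fibers of $Z$ then have a component invariant under $\mathcal E\otimes K'$. For $\tau$ without complex multiplication, every abelian subvariety of the fiber has this form. So for very general $\tau$, the components of $Z_\tau$ have finite stabilizer. Their Gauss maps to $\mathbb P^{N-1}$ are therefore dominant (\cite[(4.14)]{GH}, \cite{We}).

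Let $\Lambda$ be the projectivized conormal variety of $Z$. It is birational to $Z$ and proper over $X$. Its points are covectors $\xi\cdot dz-f\,d\tau$ up to scaling, and $\xi\ne0$ by hypothesis. We obtain a dominant morphism
\[
([\xi],\tau):\Lambda\longrightarrow\mathbb P^{N-1}\times X
\]
between varieties of dimension $N$. Choose a very general point of $\Lambda$. It lies over a smooth point of $Z$, the morphism is \'etale there, and the entries of $\xi$ are linearly independent over $\Q$. If $N\ge2$, it does not lie over a torsion point, because the torsion points form countably many curves.

Fix this $\xi$. Let $\mathcal C$ be the normalization of the curve through our point on which $[\xi]$ is constant. It is finite over $X$. On its universal cover, $\tau$, $z$, and $f$ are holomorphic, and $\xi\cdot dz=f\,d\tau$. Write $z=a\tau+b$ with $a,b$ real, and put
\[
\varsigma:=dz-a\,d\tau=\tau\,da+db,\qquad H:=f-\xi\cdot a .
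\]
(For $N=1$, the form $\varsigma$ measures tangency to the Betti foliation; compare \cite{UU}.) We have $\xi\cdot\varsigma=H\,d\tau$. Let $j$ be the factor of automorphy of a deck transformation. Then $\varsigma$ is multiplied by $j^{-1}$, and so $H$ is multiplied by $j$. Thus
\[
\eta:=H\;\overline\xi\cdot\varsigma
\]
is a smooth $(1,0)$-form on $\mathcal C$. From $da=(\varsigma-\overline\varsigma)/(2iv)$ we get
\[
\overline\partial H=\frac{\xi\cdot\overline\varsigma}{2iv},\qquad d\varsigma=\frac{\overline\varsigma\wedge d\tau}{2iv}.
\]
With $\varsigma_1:=\overline\xi\cdot\varsigma$ and $\varsigma_2:=\xi\cdot\varsigma$, this gives
\begin{equation}\label{positive}
d\eta=\frac1{2iv}\left(\overline{\varsigma_1}\wedge\varsigma_1+\overline{\varsigma_2}\wedge\varsigma_2\right).
\end{equation}
Both terms are nonnegative.

Each puncture of $\mathcal C$ lies over a cusp, which we move to $i\infty$. Since $z$ is an algebraic section, the Tate uniformization shows that $z-\alpha\tau$ is holomorphic at the puncture for some $\alpha\in\Q^N$. Hence $a=\alpha+O(1/v)$ and $\eta=O(v^{-2})\,d\tau$. By Stokes' theorem and \eqref{positive}, we have $\varsigma_1=\varsigma_2=0$. Therefore $\xi\cdot a$ and $\xi\cdot b$ are constant.

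The deck group acts on $(a,b)$ by integral affine maps, whose linear parts form a subgroup of finite index in $\Gamma$. Choose one with hyperbolic linear part, and let $(a_0,b_0)$ be its unique fixed point, which is rational. The induced affine map of $\C^2$ also has a unique fixed point, so
\[
(\xi\cdot a,\ \xi\cdot b)=(\xi\cdot a_0,\ \xi\cdot b_0).
\]
The left hand side is fixed by the whole deck group, and $\xi$ is injective on $\Q^N$. Hence $(a_0,b_0)$ is fixed by the whole deck group.

It follows that $w:=z-a_0\tau-b_0$ is multiplied by $j^{-1}$ under deck transformations. At a puncture, $w$ is periodic up to sign and is $O(v)$, so it is bounded. Thus $|w|^2/v$ is a subharmonic function on $\mathcal C$ which tends to $0$ at the punctures, and so $w=0$. Hence $\mathcal C$ maps to torsion points. By the choice of our point, $N=1$, and $Z$ is the image of $z=a_0\tau+b_0$.
\end{proof}

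\subsection{Proof of Theorem \ref{rigid}}
Assume (2). Given a point $(z_0,\tau_0)$, write $z_0=a_0\tau_0+b_0$ with $a_0,b_0$ real, and put $w:=z-a_0\tau-b_0$. Every torsion hyperplane through this point has the form $\alpha\cdot w=0$. So Lemma \ref{analytic} applies to $\varphi\psi$ over the whole upper half plane, and (1) follows.

Now assume (1). Let $Y$ be a positive definite integral matrix such that the curve $\tau=tY$, $t\in\HH_1$, is not contained in $\Delta$. We restrict $\varphi$ and the family $(A_\tau)$ to this curve. Fix $t_0\in\HH_1$ and a disc about it in which $tY\notin\Delta$ for $t\ne t_0$. Consider the finite sums of test sections
\begin{equation}\label{tests}
\Psi=\varrho(t)\,\vartheta_{kS,r}\;\overline{\vartheta_{(k+1)S,\ell}}\;W^{k+1}\qquad(k\ge1),
\end{equation}
where $\varrho$ is smooth with compact support in the disc.

These sums are dense among all test sections over the disc. Indeed, they have no common zero, and they form a module over the algebra spanned by the functions $\varrho(t)$ and $\varrho(t)\vartheta_{kS,r}\overline{\vartheta_{kS,r'}}\,W^k$. This algebra is closed under conjugation. By Lefschetz's embedding theorem, it separates points and tangent vectors. It is therefore dense in $C^\infty$ by Nachbin's theorem \cite{Na}.

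For $\Psi$ as in \eqref{tests}, apply (1) with $\psi=\vartheta_{kS,r}$. Together with Lemma \ref{analytic}, it shows that the direct image of $[\varphi]\Psi$ agrees for $t\ne t_0$ with a smooth compactly supported function $J(t)$. For large $\re s$, we thus have
\[
\left(|t-t_0|^{2s}[\varphi]\right)(\Psi)=\int|t-t_0|^{2s}J(t)\,d\mathrm{vol}(t).
\]
The right hand side has only simple poles, at negative integers. The Laurent coefficients of $|t-t_0|^{2s}[\varphi]$ are distributions. By density, the hypothesis of Proposition \ref{local} holds. This is true for every $t_0$.

The substitution $z=Yz'$ gives an isogeny from the $d$-th power of $\C/(\Z t+\Z)$ onto $A_{tY}$. It turns $\varphi$ into a meromorphic Jacobi form of genus one in $d$ variables on a congruence subgroup. By Propositions \ref{local} and \ref{torsion}, every component of its polar divisor which is not a fiber is a torsion hyperplane. For $g=1$ and $Y=1$, this is (2).

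It remains to show that $g=1$. For all $\tau$ outside a proper analytic subset, $\varphi$ has a pole over $\tau$ at which the polar divisor is smooth, is submersive over $\HH_g$, and does not meet the zero divisor. The points $iY$ with $Y$ rational lie in no proper analytic subset, even locally. So we may choose such a pole over a point $iY_0\notin\Delta$ with $Y_0$ rational. After reordering the variables, the polar divisor nearby is a graph
\[
z_1=f(z_2,\dots,z_d;\tau).
\]
By the previous paragraph, $f$ is affine in $z_2,\dots,z_d$ whenever $\tau=iY$ with $Y$ rational and near $Y_0$. By the identity theorem, it is affine for all $\tau$ near $iY_0$.

For these $\tau$, the polar divisor contains a piece of a hyperplane, and hence the Zariski closure of the image of that hyperplane. So $A_\tau$ has an abelian subvariety of dimension $gN-1$. But for very general $\tau$, the variety $A_\tau$ is the $N$-th power of a simple abelian variety of dimension $g$. Therefore $g$ divides $gN-1$, and so $g=1$. \qed

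\end{document}
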